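\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Rm}{{\mathbb{R}^m}}
\newcommand{\Rmd}{{\mathbb{R}^{m\times d}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\shom}{{\mathsf{hom}}}

\begin{document}

\title[Optimal rates in nonlinear stochastic homogenization]{A short proof of the optimal homogenization rates for random monotone elliptic equations and systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fischer and Neukamm on random uniformly elliptic monotone systems on $\Rd$ with correlation length $\e$. Under a spectral gap inequality and a small-scale regularity condition, the homogenization error is of order $\e$ for $d\geq 3$, $\e|\log\e|^{1/2}$ for $d=2$, and $\e^{1/2}$ for $d=1$, with stretched exponential moments. The proof rests on a single estimate for the difference of two localized correctors, obtained from a pathwise weighted $L^2$ inequality and an iteration over the stochastic exponent. It uses no linearized correctors, no minimal radii, and no limit in the localization parameter.
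\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the rate at which the solution of a random monotone system
\begin{align*}
-\nabla\cdot A(\omega_\e(x),\nabla u_\e)=f\qquad\text{in }\Rd
\end{align*}
approaches the solution of the effective system
\begin{align*}
-\nabla\cdot A_\shom(\nabla u_\shom)=f\qquad\text{in }\Rd
\end{align*}
as the correlation length $\e$ of the field $\omega_\e$ tends to zero. Fischer and Neukamm \cite[Theorems~2 and~4]{FN} showed that this rate is the same as for linear equations, and is therefore optimal. We reprove their theorem in all dimensions, for equations and for systems, with the same dependence on $u_\shom$ and the same type of stochastic integrability. The result is theirs, and our contribution is the proof. We do not treat their further results on bounded domains and representative volumes.

Let us recall the earlier work. Qualitative nonlinear stochastic homogenization goes back to Dal~Maso and Modica \cite{DM}. Small algebraic rates were found by Armstrong and Smart \cite{AS} and Armstrong and Mourrat \cite{AM}, and for the linearized equation by Armstrong, Ferguson, and Kuusi \cite{AFK}. The spectral gap method was introduced for linear equations by Naddaf and Spencer \cite{NS} and developed by Gloria, Neukamm, and Otto \cite{GO,GNO}. Its most economical form known to us is that of Josien and Otto \cite{JO}. In the nonlinear setting, Hensel \cite{He} combined \cite{FN} with \cite{JO} to estimate linearized correctors of every order, and Clozeau and Gloria \cite{CG} obtained optimal rates for a class of operators with $p$-growth. The works \cite{FN,He,CG} all analyze the nonlinear corrector first and then carry out a further analysis of its derivative with respect to the slope.

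\subsection{Summary of the argument}

The proof in \cite{FN} estimates two families of objects: correctors with a mass term $1/T$, and their linearizations. For each family it introduces a random minimal radius, computes the sensitivities of the corrector and of the flux corrector, bounds the tail of the minimal radius, and applies a multiscale decomposition. It then lets $T\to\infty$ and glues recentered correctors by a partition of unity. The following observations remove most of these steps.
\begin{itemize}
\item \emph{It suffices to estimate differences.} We work only with $\phi_\xi-\phi_\zeta$. The corrector itself is the case $\zeta=0$, so each lemma is proved once, and nothing is differentiated with respect to the slope.
\item \emph{Random factors can be treated as weights.} Solutions of linear elliptic systems satisfy $\int Y^2|\nabla h|^2\lesssim\int(\M Y)^2|g|^2$ for arbitrary $Y$, where $\M$ is a maximal operator. Two pathwise applications give the sensitivity estimate for all $L^2$ test functions at once.
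\item \emph{A loss of stochastic integrability does no harm.} The normalized moments $y_q$ of the gradient satisfy $y_q\lesssim q^Cy_{4q}^{1-\gamma}$. Iterating in $q$ gives $y_q\lesssim q^{C'}$, so H\"older's inequality may be used freely.
\item \emph{The mass need not be removed.} We localize at the macroscopic length and keep it fixed. The correctors are then stationary in every dimension, and one use of monotonicity compares their mean flux with $A_\shom$.
\end{itemize}

Several ingredients are borrowed. The two nested dual problems and the role of small-scale regularity come from \cite{FN}. Closing a spectral gap estimate by hole filling is an idea of Bella and Otto \cite{BO}. From the linear argument of \cite{JO} we take the use of pointwise moments in place of a minimal radius, the control of a solution by its local averages, and the plan of estimating field and flux together and recovering the potentials afterwards. Our weighted inequality has the form of the C\'ordoba--Fefferman inequality \cite{CF}. It is proved by the perturbation argument of Meyers \cite{Me}, as is the perturbative annealed estimate that plays its role in \cite{JO}. Correctors with a mass tied to $\e$ go back at least to Yurinski\u{\i} \cite{Yu}, and smoothed two-scale expansions are familiar from periodic homogenization \cite{ZP}.

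No result of quantitative homogenization is used below. Besides the definition of $A_\shom$, we rely only on classical elliptic theory and harmonic analysis.

\subsection{Notation}

Constants $C,c>0$ may change from line to line. They depend only on the parameters $d,m,\lambda,\Lambda,\rho,\nu$ introduced below, and never on $\e$. We write $\|X\|_q:=\E[|X|^q]^{1/q}$ for a random variable $X$, while spatial norms carry the name of the space. A random field is \emph{stationary} if $X(\omega(\cdot+y),x)=X(\omega,x+y)$. In this case $\E[X]$ and $\|X\|_q$ refer to its value at any point. The space $H^1_{\rm uloc}$ consists of the functions with $\sup_x\|u\|_{H^1(B_1(x))}<\infty$. For $d\geq3$ we set $2^*:=\frac{2d}{d-2}$ and $\dot H^1:=\{u\in L^{2^*}:\nabla u\in L^2\}$. We fix a nonnegative $\eta\in C_c^\infty(B_1)$ with $\int\eta=1$.

\section{Main result}

\subsection{Assumptions and setting}

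Let $d,m\geq1$, let $\mathcal H$ be a Hilbert space, and let $0<\lambda\leq\Lambda$. Without loss of generality $\lambda\leq1\leq\Lambda$. The map $A:\mathcal H\times\Rmd\to\Rmd$ satisfies the following conditions for all values of its arguments.
\begin{itemize}
\item[(A1)] $(A(\omega,\xi)-A(\omega,\zeta))\cdot(\xi-\zeta)\geq\lambda|\xi-\zeta|^2$.
\item[(A2)] $A(\omega,\cdot)$ is $C^1$ and $\Lambda$-Lipschitz, and $A(\omega,0)=0$.
\item[(A3)] $A$ and $\partial_\xi A$ are $C^1$ in $\omega$, with $|\partial_\omega A(\omega,\xi)|\leq\Lambda|\xi|$ and $|\partial_\omega\partial_\xi A|\leq\Lambda$.
\end{itemize}
Let $\Omega$ be the set of measurable maps from $\Rd$ to the unit ball of $\mathcal H$, with the $L^1_{\rm loc}$ topology. Fix $0<\e\leq1$, and let $\omega_\e$ be a random element of $\Omega$ with the following properties.
\begin{itemize}
\item[(P1)] The law of $\omega_\e$ is invariant under translations.
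\item[(P2)] For some $\rho>0$, every random variable $F=F(\omega_\e)$ satisfies
\begin{align*}
\operatorname{Var}F\leq\frac1{\rho^2}\E\big[|\partial F|^2\big],\qquad
|\partial F|^2:=\e^{-d}\int_\Rd(\partial_xF)^2\,dx.
\end{align*}
Here $\partial_xF$ is the supremum of $\limsup_{t\to0}|F(\omega_\e+t\dot\omega)-F(\omega_\e)|/|t|$ over all $\dot\omega:\Rd\to\mathcal H$ with $|\dot\omega|\leq1$ supported in $B_\e(x)$.\footnote{For differentiable $F$ we have $\partial_xF=\int_{B_\e(x)}|\partial F/\partial\omega_\e|$. In \cite{FN} the inequality is written with $\e^d(\fint_{B_\e(x)}|\partial F/\partial\omega_\e|)^2$, which changes $\rho$ by a dimensional factor. Reading that average as $\partial_xF$ itself would only strengthen the hypothesis, since $\e\leq1$.}
\end{itemize}
The small-scale regularity condition has three parts.
\begin{itemize}
\item[(R)] First, $m=1$, or $d\leq2$, or $A(\omega,\cdot)$ has the Uhlenbeck form $\xi\mapsto\mathfrak a(\omega,|\xi|)\xi$ with scalar $\mathfrak a$ for all $|\omega|<1$. Second, $\partial_\xi^2A$ exists and $|\partial_\xi^2A(\omega,\xi)|\leq\Lambda$ for $|\omega|<1$. Third, $\omega_\e$ is locally Lipschitz, and $L:=\e\sup_{B_\e}|\nabla\omega_\e|$ satisfies $\E[\exp(\nu L^\nu)]\leq2$ for some $\nu>0$.
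\end{itemize}

The effective law is defined as in the qualitative theory \cite{DM,Pa}. For $\xi\in\Rmd$, the whole-space corrector $\phi^\infty_\xi$ is the random solution, unique up to a constant, of $\nabla\cdot A(\omega_\e,\xi+\nabla\phi_\xi^\infty)=0$ whose gradient is stationary, centered, and square integrable, and for which $R^{-2}\fint_{B_R}|\phi_\xi^\infty|^2\to0$ almost surely as $R\to\infty$. Then
\begin{align*}
A_\shom(\xi):=\E\big[A(\omega_\e,\xi+\nabla\phi^\infty_\xi)\big].
\end{align*}

\subsection{The optimal-order error estimate}

As in \cite{FN}, the equation carries a zeroth-order term in low dimensions. We therefore set $\iota:=1$ for $d\leq2$ and $\iota:=0$ for $d\geq3$, and
\begin{align*}
\mu:=\begin{cases}\e^{-1/2}&\text{for }d=1,\\ \log^{1/2}(2+1/\e)&\text{for }d=2,\\ 1&\text{for }d\geq3.\end{cases}
\end{align*}

\begin{theorem}[Homogenization error; Fischer and Neukamm]\label{T:main}
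Assume (A1)--(A3), (P1)--(P2), and (R). Let $u_\shom\in H^2(\Rd;\Rm)\cap W^{1,\infty}(\Rd;\Rm)$. Let $u_\e$ be the weak solution, in $\dot H^1$ for $d\geq3$ and in $H^1$ for $d\leq2$, of
\begin{align*}
-\nabla\cdot A(\omega_\e,\nabla u_\e)+\iota u_\e=-\nabla\cdot A_\shom(\nabla u_\shom)+\iota u_\shom\qquad\text{in }\Rd.
\end{align*}
Let $p=2^*$ for $d\geq3$ and $p=2$ for $d\leq2$. Then
\begin{align*}
\|u_\e-u_\shom\|_{L^p(\Rd)}\leq\mathcal C\,\big(1+\|\nabla u_\shom\|_{L^\infty}\big)^C\,\|\nabla u_\shom\|_{H^1(\Rd)}\;\e\mu,
\end{align*}
where the random variable $\mathcal C$ satisfies $\E[\exp(\mathcal C^{\bar\nu}/C)]\leq2$. The constants $\bar\nu,C>0$ depend only on $d,m,\lambda,\Lambda,\rho,\nu$.
\end{theorem}

\begin{remark}
For $d=2$ and $\e\leq\frac12$, the rate $\e\mu$ is comparable to the rate $\e|\log\e|^{1/2}$ written in \cite{FN}. Our form remains valid up to $\e=1$. In the Uhlenbeck case, \cite{FN} also assumes that $A_\shom$ has Uhlenbeck form, which we do not need.
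\end{remark}

\section{Strategy and intermediate results}

From now on we measure lengths in units of $\e$. Thus we work with $\omega:=\omega_\e(\e\,\cdot)$, which satisfies (P1), (P2), and (R) with correlation length $1$ and has the same effective law. The macroscopic length becomes $1/\e$.

\subsection{Key objects: the localized corrector and its flux corrector}

We regard the mass term as an extra component of the gradient. Set
\begin{align*}
D=(D_0,\dots,D_d):=(\e,\nabla),\qquad D^*Q:=\sum_{i=0}^dD_i^*Q_i=\e Q_0-\sum_{i=1}^d\partial_iQ_i,
\end{align*}
so that $D^*D=\e^2-\Delta$. We identify $\xi\in\Rmd$ with $(0,\xi)\in\Rm\times\Rmd$ and put $\bA(\omega,(z,\xi)):=(z,A(\omega,\xi))$. The map $\bA$ again satisfies (A1)--(A3) and the bound on the second derivative in (R). The \emph{localized corrector} $\phi_\xi$, its field $P_\xi$, and its flux $Q_\xi$ are defined by
\begin{align}\label{e:corr}
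P_\xi=\xi+D\phi_\xi,\qquad Q_\xi=\bA(\omega,P_\xi),\qquad D^*Q_\xi=0.
\end{align}
In other words, $\nabla\cdot A(\omega,\xi+\nabla\phi_\xi)=\e^2\phi_\xi$. Given two slopes $\xi$ and $\zeta$, we write
\begin{align*}
\delta\xi:=\xi-\zeta,\qquad\delta\phi:=\phi_\xi-\phi_\zeta,\qquad\delta P:=P_\xi-P_\zeta,
\end{align*}
and likewise for every other quantity indexed by the slope.

\begin{lemma}[Existence and stability]\label{L:exist}
For every bounded measurable $\omega:\Rd\to\mathcal H$ and every $\xi$, problem \eqref{e:corr} has a unique solution in $H^1_{\rm uloc}$. The map $(\omega,\xi)\mapsto\phi_\xi$ is continuous from $\Omega\times\Rmd$ to $H^1_{\rm loc}$. We have $\phi_0=0$ and
\begin{align}\label{e:apriori}
\fint_{B_{1/\e}(x)}|\delta P|^2\leq C|\delta\xi|^2\qquad\text{for all }x\in\Rd.
\end{align}
If $P_\xi'$ is the field associated with a second $\omega'$, then
\begin{align}\label{e:stab}
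\int_\Rd|P_\xi'-P_\xi|^2\leq C\int_\Rd|\omega'-\omega|^2|P_\xi|^2.
\end{align}
\end{lemma}

By uniqueness, $\phi_\xi$ is stationary. Taking expectations in its equation gives $\E[\phi_\xi]=0$, and hence
\begin{align*}
\E[P_\xi]=\xi,\qquad\E[Q_\xi]=(0,\bar A(\xi)),\qquad\text{where }\bar A(\xi):=\E[A(\omega,\xi+\nabla\phi_\xi)].
\end{align*}
By Lemma~\ref{L:schauder} below, almost surely all the fields $P_\xi$ are continuous. Their point values are limits of local averages, and so are jointly measurable in $(\omega,\xi,x)$.

Let $G$ be the fundamental solution of $\e^2-\Delta$. Scaling the standard bounds for $\e=1$ gives $|DG(x)|\leq C|x|^{1-d}e^{-\e|x|/2}$, so that
\begin{align}\label{e:green}
\|DG\|_{L^1(B_1)}\leq C,\qquad\|DG\|_{L^2(\Rd\setminus B_1)}\leq C\mu.
\end{align}
This is the only source of the factor $\mu$. We have the first of the two formulas
\begin{align}\label{e:pot}
\begin{aligned}
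\phi_\xi&=\sum_{i=0}^dD_i^*G*(P_\xi-\E[P_\xi])_i,\\
\sigma_{\xi,ij}&:=D_iG*(Q_\xi-\E[Q_\xi])_j-D_jG*(Q_\xi-\E[Q_\xi])_i,\qquad0\leq i,j\leq d,
\end{aligned}
\end{align}
and the second defines the stationary, skew-symmetric \emph{flux corrector}. Since $D^*(Q_\xi-\E[Q_\xi])=0$, we get $\sum_iD_i^*\sigma_{\xi,ij}=(Q_\xi-\E[Q_\xi])_j$. For $1\leq j\leq d$ this reads
\begin{align}\label{e:flux}
A(\omega,\xi+\nabla\phi_\xi)=\bar A(\xi)+\nabla\cdot\sigma_\xi+\e\sigma_{\xi,0},
\end{align}
where $(\nabla\cdot\sigma)_j:=\sum_{i=1}^d\partial_i\sigma_{ji}$ and $\sigma_{\xi,0}:=(\sigma_{\xi,0j})_{1\leq j\leq d}$. For any skew-symmetric $\sigma$, the field $\nabla\cdot\sigma$ is divergence free.

Theorem~\ref{T:main} follows from the next two statements by an energy estimate.

\begin{proposition}[Corrector estimate]\label{P:corr}
For $N\geq1$, $|\xi|,|\zeta|\leq N$, and $q\geq2$,
\begin{align*}
\|\delta P\|_q\leq(Nq)^C|\delta\xi|,\qquad\|\delta\phi\|_q+\|\delta\sigma\|_q\leq(Nq)^C\mu\,|\delta\xi|.
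\end{align*}
\end{proposition}

\begin{lemma}[Localization error in the effective law]\label{L:hom}
For every $\xi\in\Rmd$ we have $|\bar A(\xi)-A_\shom(\xi)|\leq C\e\|\sigma_\xi\|_2$.
\end{lemma}

Since $Nq\geq2$, multiplicative constants can always be absorbed into $(Nq)^C$.

\subsection{The strategy for the corrector estimate}

Fix $\xi\neq\zeta$. We measure the fluctuations of field and flux by the smallest constant $\Gamma_q\in[0,\infty]$ such that
\begin{align}\label{e:Gamma}
\|F-\E[F]\|_q\leq\Gamma_q\|(f,g)\|_{L^2(\Rd)}\qquad\text{for }F=\int_\Rd g\cdot\delta P+f\cdot\delta Q,
\end{align}
for all deterministic, compactly supported $f,g\in L^2$. The spectral gap inequality bounds $\Gamma_q$ linearly by a moment of $\delta P$.

\begin{lemma}[Linear functionals]\label{L:fluct}
There is $q_0=q_0(d,m,\lambda,\Lambda)$ such that for $q\geq q_0$,
\begin{align*}
\Gamma_q\leq Cq\,\big(1+\|P_\zeta\|_{2q}\big)\|\delta P\|_{2q}.
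\end{align*}
\end{lemma}

Conversely, the Caccioppoli inequality bounds $\delta P$ sublinearly by $\Gamma_q$.

\begin{lemma}[Local energy]\label{L:energy}
There is $\gamma=\gamma(d,m,\lambda,\Lambda)\in(0,1)$ such that for $q\geq2$,
\begin{align*}
\big\|\|\delta P\|_{L^2(B_1)}\big\|_q\leq C|\delta\xi|\Big(1+\frac{\Gamma_q}{|\delta\xi|}\Big)^{1-\gamma}.
\end{align*}
\end{lemma}

These two inequalities close as soon as $|\delta P(0)|$ is controlled by the local energy. For $\zeta=0$, the small-scale regularity of the nonlinear equation gives this control. The resulting bound on $P_\xi$ shows that $\delta\phi$ solves a linear system with H\"older coefficients, which gives the same control for general $\zeta$.

\section{Proof of the main result}

\subsection{Ingredients from regularity theory}

We use two deterministic estimates, which are proved in the appendices. The first is a Schauder estimate with polynomial dependence on the H\"older constant of the coefficients.

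\begin{lemma}[Small-scale regularity]\label{L:schauder}
Let $\cA(x,\cdot)$ satisfy (A1)--(A2) for each $x\in B_1$, and let $|\cA(x,\xi)-\cA(y,\xi)|\leq K|x-y|^\beta|\xi|$ with $K\geq2$ and $0<\beta\leq1$. Suppose that $m=1$, or $d\leq2$, or each $\cA(x,\cdot)$ has Uhlenbeck form, or each is linear. If $\phi\in H^1(B_1)$ solves $\nabla\cdot\cA(x,\xi+\nabla\phi)=\e^2\phi$, then $P:=\xi+D\phi$ satisfies
\begin{align*}
\|P\|_{C^\alpha(B_{1/2})}\leq K^C\big(|\xi|+\|P\|_{L^2(B_1)}\big),
\end{align*}
with $\alpha\in(0,1)$ and $C$ depending only on $d,m,\lambda,\Lambda,\beta$.
\end{lemma}

For the second, let $M$ be the Hardy--Littlewood maximal operator. For $Y\geq0$ set $\M Y:=(M(Y^s))^{1/s}$, with the exponent $s$ of the next lemma. Note that $Y\leq\M Y$ almost everywhere.

\begin{lemma}[Meyers estimate with an arbitrary weight]\label{L:weight}
There is $s=s(d,m,\lambda,\Lambda)\geq4$ with the following property. Let $a$ be a measurable field of linear maps on $\Rm\times\Rmd$ with $aP\cdot P\geq\lambda|P|^2$ and $|aP|\leq\Lambda|P|$. Let $h\in H^1(\Rd)$ and $g\in L^2(\Rd)$ satisfy $D^*(aDh+g)=0$. Then for every $Y\geq0$ with $\M Y<\infty$ almost everywhere,
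\begin{align*}
\int_\Rd Y^2|Dh|^2\leq C\int_\Rd(\M Y)^2|g|^2.
\end{align*}
\end{lemma}

If $Y$ is stationary, then so is $\M Y$, and Wiener's maximal inequality holds:
\begin{align}\label{e:wiener}
\|\M Y\|_q\leq C\|Y\|_q\qquad\text{for all }q\geq2s.
\end{align}
Indeed, let $\M_R$ be defined with radii at most $R$. The Hardy--Littlewood inequality in $L^{q/s}$ gives $\int_{B_R}(\M_RY)^q\leq C^q\int_{B_{2R}}Y^q$. Take expectations and let $R\to\infty$.

\subsection{The localized corrector and the effective law}

\begin{proof}[Proof of Lemma~\ref{L:exist}]
Let $\vartheta(x):=\exp(-\frac{\lambda}{2\Lambda}\e|x-x_0|)$, and let $V$ be the Hilbert space with norm $\|\vartheta^{1/2}Dv\|_{L^2}$. As a set, $V$ does not depend on $x_0$ and contains $H^1_{\rm uloc}$. Since $|D(\vartheta v)-\vartheta Dv|\leq\frac\lambda{2\Lambda}\vartheta|Dv|$, the map
\begin{align*}
V\to V',\qquad\phi\mapsto\Big(v\mapsto\int\bA(\omega,\xi+D\phi)\cdot D(\vartheta v)\Big),
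\end{align*}
is Lipschitz and strongly monotone with constant $\lambda/2$. It therefore has exactly one zero. Compactly supported functions are dense in $V$, so this zero is the only distributional solution of \eqref{e:corr} in $V$. For the solutions $\phi$ and $\phi'$ associated with $(\omega,\xi)$ and $(\omega',\xi')$, strong monotonicity and (A2)--(A3) give
\begin{align*}
\int\vartheta|D\phi'-D\phi|^2\leq C\int\vartheta\big(|\xi'-\xi|^2+|\omega'-\omega|^2|\xi+D\phi|^2\big).
\end{align*}
With $\omega'=\omega$ this yields \eqref{e:apriori}. Since $\phi_0=0$, it also shows that $\phi_\xi\in H^1_{\rm uloc}$. Continuity follows by dominated convergence. With $\xi'=\xi$, integration over $x_0\in\Rd$ gives \eqref{e:stab}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:hom}]
Let $\psi:=\phi_\xi-\phi_\xi^\infty$ and
\begin{align*}
J:=A(\omega,\xi+\nabla\phi_\xi)-A(\omega,\xi+\nabla\phi_\xi^\infty)-\e\sigma_{\xi,0}.
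\end{align*}
We may assume that $\|\sigma_\xi\|_2<\infty$. Then $\nabla\psi$ and $J$ are stationary and square integrable, and $\nabla\cdot J=0$ by \eqref{e:flux}. With $\eta_R:=R^{-d}\eta(\cdot/R)$, integration by parts gives
\begin{align*}
\Big|\int\eta_R\,J\cdot\nabla\psi\Big|\leq C\Big(\fint_{B_R}|J|^2\Big)^{1/2}\Big(\frac1{R^2}\fint_{B_R}|\psi|^2\Big)^{1/2}.
\end{align*}
The right-hand side tends to zero in probability, because $\psi$ is sublinear. The integrals on the left are averages of a stationary integrable field, so they are uniformly integrable. Hence $\E[J\cdot\nabla\psi]=0$, and (A1) gives $\lambda\|\nabla\psi\|_2^2\leq\e\,\E[\sigma_{\xi,0}\cdot\nabla\psi]$. We conclude by $|\bar A(\xi)-A_\shom(\xi)|\leq\Lambda\|\nabla\psi\|_2$.
\end{proof}

\subsection{The convergence rate}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The functions $u:=\e^{-1}u_\e(\e\,\cdot)$ and $\bar u:=\e^{-1}u_\shom(\e\,\cdot)$ satisfy
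\begin{align}\label{e:resc}
-\nabla\cdot\big(A(\omega,\nabla u)-A_\shom(\nabla\bar u)\big)+\iota\e^2(u-\bar u)=0.
\end{align}
Write $\xi(x):=\nabla\bar u(x)$ and $N:=1+\|\xi\|_{L^\infty}$, and let $q\geq6$, so that $q\geq p$. We will repeatedly use Minkowski's inequality $\|\|Z\|_{L^r}\|_q\leq\|\|Z(\cdot)\|_q\|_{L^r}$ for $r\leq q$.

\smallskip
{\bf Step 1: The two-scale expansion.} Set
\begin{align*}
\Phi(x):=\int\eta(x-y)\,\phi_{\xi(y)}(x)\,dy,\qquad\Sigma(x):=\int\eta(x-y)\,\sigma_{\xi(y)}(x)\,dy,
\end{align*}
and $\hat u:=\bar u+\Phi$. Proposition~\ref{P:corr} with $\zeta=0$ gives
\begin{align*}
\|\Phi(x)\|_q+\|\nabla\Phi(x)\|_q\leq(Nq)^C\mu\int_{B_1(x)}|\xi|.
\end{align*}
Thus $\Phi\in H^1(\Rd)$ almost surely, and
\begin{align}\label{e:Phi}
\big\|\|\Phi\|_{L^p}\big\|_q\leq(Nq)^C\mu\|\xi\|_{L^p}.
\end{align}
In what follows, derivatives of correctors are taken with the slope frozen. Since $\int\eta=1$ and $\int\nabla\eta=0$, we have $\nabla\Phi(x)=(\nabla\phi_{\xi(x)})(x)+\cR_1(x)$ with
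\begin{align*}
\cR_1(x)=\int\eta(x-y)\big(\nabla\phi_{\xi(y)}-\nabla\phi_{\xi(x)}\big)(x)+\big(\phi_{\xi(y)}-\phi_{\xi(x)}\big)(x)\otimes\nabla\eta(x-y)\,dy.
\end{align*}
In the same way, $\nabla\cdot\Sigma(x)=(\nabla\cdot\sigma_{\xi(x)})(x)+\cR_2(x)$, where $\cR_2$ involves the differences of $\nabla\cdot\sigma$ and of $\sigma$. By \eqref{e:flux} we have $\|\nabla\cdot\delta\sigma\|_q\leq C\|\delta P\|_q+\|\delta\sigma\|_q$. Proposition~\ref{P:corr} therefore gives
\begin{align*}
\|\cR_1(x)\|_q+\|\cR_2(x)\|_q\leq(Nq)^C\mu\int_{B_1}|\xi(x+z)-\xi(x)|\,dz.
\end{align*}
The last integral has $L^2(\Rd)$ norm at most $C\|\nabla\xi\|_{L^2}$.

\smallskip
{\bf Step 2: The residual.} Evaluating \eqref{e:flux} at the slope $\xi(x)$, we obtain
\begin{align}\label{e:res}
A(\omega,\nabla\hat u)=A_\shom(\nabla\bar u)+\nabla\cdot\Sigma+\cR,
\end{align}
where
\begin{align*}
|\cR(x)|\leq\Lambda|\cR_1(x)|+|\cR_2(x)|+\e|\sigma_{\xi(x)}(x)|+|(\bar A-A_\shom)(\xi(x))|.
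\end{align*}
By Proposition~\ref{P:corr} and Lemma~\ref{L:hom}, the last two terms are bounded in $\|\cdot\|_q$ by $(Nq)^C\mu\,\e|\xi(x)|$. Consequently
\begin{align}\label{e:R}
\big\|\|\cR\|_{L^2}\big\|_q\leq(Nq)^C\mu\|D\xi\|_{L^2}.
\end{align}

\smallskip
{\bf Step 3: Conclusion.} As $\Sigma$ is skew-symmetric, \eqref{e:resc} and \eqref{e:res} give
\begin{align*}
-\nabla\cdot\big(A(\omega,\nabla u)-A(\omega,\nabla\hat u)\big)+\iota\e^2(u-\hat u)=\nabla\cdot\cR-\iota\e^2\Phi.
\end{align*}
Testing with $u-\hat u$ and using (A1), we find
\begin{align*}
\|\nabla(u-\hat u)\|_{L^2}+\iota\e\|u-\hat u\|_{L^2}\leq C\|\cR\|_{L^2}+C\iota\e\|\Phi\|_{L^2}.
\end{align*}
For $d\geq3$ we apply the Sobolev inequality to $u-\hat u$ and to $\xi$. For $d\leq2$ we use $\e\|\xi\|_{L^2}\leq\|D\xi\|_{L^2}$. In both cases \eqref{e:Phi} and \eqref{e:R} yield
\begin{align*}
\big\|\e^\iota\|u-\bar u\|_{L^p}\big\|_q\leq(Nq)^C\mu\|D\xi\|_{L^2}.
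\end{align*}
By scaling,
\begin{align*}
\e^\iota\|u-\bar u\|_{L^p}=\e^{-d/2}\|u_\e-u_\shom\|_{L^p},\qquad\|D\xi\|_{L^2}=\e^{1-d/2}\|\nabla u_\shom\|_{H^1}.
\end{align*}
The asserted estimate thus holds with $\|\mathcal C\|_q\leq q^{C}$ for all $q\geq6$. Summing the exponential series gives the moment bound with $\bar\nu=1/C$.
\end{proof}

\section{Corrector estimates}

\subsection{Estimates on linear functionals}

\begin{proof}[Proof of Lemma~\ref{L:fluct}]
Let $q\geq q_0:=2s$. We may assume that the right-hand side of the claim is finite. Let $F$ be as in \eqref{e:Gamma}. It is bounded, by \eqref{e:apriori}.

\smallskip
{\bf Step 1: The spectral gap in $L^q$.} We recall the standard argument (see e.g.\ \cite{DG}). Apply (P2) to $|\tilde F|^{q/2}$, where $\tilde F:=F-\E[F]$. The Cauchy--Schwarz and H\"older inequalities give
\begin{align*}
\|\tilde F\|_q^q&\leq\E\big[|\tilde F|^{q/2}\big]^2+Cq^2\,\E\big[|\tilde F|^{q-2}|\partial F|^2\big]\\
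&\leq\|\tilde F\|_q^{q-2}\big(\|\tilde F\|_2^2+Cq^2\|\partial F\|_q^2\big).
\end{align*}
Using (P2) once more for $\|\tilde F\|_2$, we obtain $\|\tilde F\|_q\leq Cq\|\partial F\|_q$.

\smallskip
{\bf Step 2: The derivative of $F$.} Write $F=F_\xi-F_\zeta$ with $F_\xi:=\int g\cdot P_\xi+f\cdot Q_\xi$, and set
\begin{align*}
a_\xi:=\partial_P\bA(\omega,P_\xi),\qquad b_\xi:=\partial_\omega\bA(\omega,P_\xi).
\end{align*}
By the Lax--Milgram theorem there is $h_\xi\in H^1(\Rd)$ such that
\begin{align}\label{e:dual}
D^*(a_\xi^TH_\xi+g)=0,\qquad H_\xi:=f+Dh_\xi.
\end{align}
Let $\dot\omega$ be bounded with compact support, and mark by a superscript $t$ the objects associated with $\omega^t:=\omega+t\dot\omega$. By \eqref{e:stab} we have $\|P_\xi^t-P_\xi\|_{L^2}=O(t)$. We may therefore test \eqref{e:dual} with $\phi_\xi^t-\phi_\xi\in H^1(\Rd)$, and test $D^*(Q_\xi^t-Q_\xi)=0$ with $h_\xi$. This gives
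\begin{align*}
F_\xi^t-F_\xi&=\int H_\xi\cdot\big(Q_\xi^t-Q_\xi-a_\xi(P_\xi^t-P_\xi)\big)\\
&=\int H_\xi\cdot\big(\bA(\omega^t,P_\xi)-\bA(\omega,P_\xi)\big)+\int H_\xi\cdot(\tilde a^t-a_\xi)(P_\xi^t-P_\xi),
\end{align*}
where $\tilde a^t:=\int_0^1\partial_P\bA(\omega^t,P_\xi+\tau(P_\xi^t-P_\xi))\,d\tau$. The fields $\tilde a^t$ are uniformly bounded and converge to $a_\xi$ locally in measure. Hence $(\tilde a^t-a_\xi)^TH_\xi\to0$ in $L^2$, and the last integral is $o(t)$. By (A3) and dominated convergence,
\begin{align*}
\frac{d}{dt}\Big|_{t=0}F^t=\int H_\xi\cdot b_\xi\dot\omega-H_\zeta\cdot b_\zeta\dot\omega=\int H_\xi\cdot(\delta b)\dot\omega+\delta H\cdot b_\zeta\dot\omega.
\end{align*}
Conditions (A3) and (R) give $|\delta b|+|\delta a|\leq C|\delta P|$ and $|b_\zeta|\leq C|P_\zeta|$. Therefore
\begin{align}\label{e:dF}
|\partial F|^2\leq C\int|\delta P|^2|H_\xi|^2+|P_\zeta|^2|\delta H|^2.
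\end{align}

\smallskip
{\bf Step 3: Two applications of the weighted estimate.} We have $\delta H=D\delta h$, and \eqref{e:dual} gives $D^*(a_\zeta^TD\delta h+(\delta a)^TH_\xi)=0$. By Lemma~\ref{L:weight},
\begin{align*}
\int|P_\zeta|^2|\delta H|^2\leq C\int(\M|P_\zeta|)^2|\delta P|^2|H_\xi|^2.
\end{align*}
Insert this in \eqref{e:dF} and apply Lemma~\ref{L:weight} to \eqref{e:dual} with the stationary weight $Y:=(1+\M|P_\zeta|)|\delta P|$. We get
\begin{align*}
|\partial F|^2\leq C\int Y^2|H_\xi|^2\leq C\int(\M Y)^2\big(|f|^2+|g|^2\big).
\end{align*}
Both maximal functions are almost surely finite almost everywhere, by \eqref{e:wiener}. Minkowski's inequality gives $\|\partial F\|_q\leq C\|\M Y\|_q\|(f,g)\|_{L^2}$. By \eqref{e:wiener} and H\"older's inequality,
\begin{align*}
\|\M Y\|_q\leq C\|Y\|_q\leq C\big(1+\|P_\zeta\|_{2q}\big)\|\delta P\|_{2q}.
\end{align*}
Step 1 completes the proof.
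\end{proof}

\subsection{Estimates on the local energy}

\begin{proof}[Proof of Lemma~\ref{L:energy}]
For $d=1$ we have $|(\delta Q)'|=\e|D\delta\phi|$. Then \eqref{e:apriori} gives $\lambda|\delta P|\leq|\delta Q|\leq C|\delta\xi|$ on $B_{1/\e}$, which proves the claim. So let $d\geq2$ and $\Gamma_q<\infty$.

For any $v\in H^1_{\rm loc}$, test $D^*\delta Q=0$ with $\chi^2(\delta\phi-v)$, where $\chi$ is a cutoff for $B_R$ in $B_{2R}$. Since $\delta Q\cdot\delta P\geq\lambda|\delta P|^2$ and $|\delta Q|\leq\Lambda|\delta P|$, we obtain the Caccioppoli inequality
\begin{align}\label{e:cacc}
\int_{B_R}|\delta P|^2\leq C\int_{B_{2R}}|\delta\xi+Dv|^2+\frac C{R^2}\int_{B_{2R}\setminus B_R}|\delta\phi-v|^2.
\end{align}
Set $e:=|\delta\xi|^2+|\delta P|^2$ and $X_R:=(\fint_{B_R}e)^{1/2}$. We make two choices of $v$.

First let $v$ be the mean of $\delta\phi$ on $B_{2R}\setminus B_R$. The Jensen and Poincar\'e inequalities turn \eqref{e:cacc} into $\int_{B_R}e\leq C\int_{B_{2R}\setminus B_R}e$. Thus $\int_{B_R}e\leq\frac C{C+1}\int_{B_{2R}}e$, and iteration yields $\gamma\in(0,1)$ with
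\begin{align}\label{e:hole}
X_1\leq CR^{(1-\gamma)d/2}X_R\qquad\text{for all }R\geq1.
\end{align}

Next let $v(x):=\fint_{B_r(x)}\delta\phi$ with $0<r\leq R$. Then $\delta\xi+Dv=\fint_{B_r(\cdot)}\delta P$ has expectation $\delta\xi$, so \eqref{e:Gamma} gives $\|\delta\xi+Dv\|_q\leq|\delta\xi|+Cr^{-d/2}\Gamma_q$. Moreover $\|\delta\phi-v\|_{L^2(B_{2R})}\leq r\|\nabla\delta\phi\|_{L^2(B_{3R})}$. By \eqref{e:cacc} and Minkowski's inequality,
\begin{align*}
\|X_R\|_q\leq C\big(|\delta\xi|+r^{-d/2}\Gamma_q\big)+C\frac rR\|X_{3R}\|_q.
\end{align*}
Covering and stationarity give $\|X_{3R}\|_q\leq C\|X_R\|_q$, and this is finite by \eqref{e:apriori}. For $r=cR$ with $c$ small we absorb the last term and get $\|X_R\|_q\leq C(|\delta\xi|+R^{-d/2}\Gamma_q)$. Insert this in \eqref{e:hole} and choose $R^{d/2}=1+\Gamma_q/|\delta\xi|$.
\end{proof}

\subsection{Estimates on the corrector and the flux corrector}

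\begin{proof}[Proof of Proposition~\ref{P:corr}]
We may assume that $\xi\neq\zeta$. Since $\|\cdot\|_q$ increases with $q$, it suffices to treat $q\geq q_0$.

\smallskip
{\bf Step 1: Iteration over the exponent.} Suppose that there is a random variable $\mathcal K$ such that
\begin{align}\label{e:hyp}
\begin{aligned}
&|\delta P(0)|\leq\mathcal K\big(|\delta\xi|+\|\delta P\|_{L^2(B_1)}\big),\\
&\|\mathcal K\|_q+\|P_\zeta\|_q\leq(Nq)^C\qquad\text{for all }q\geq2.
\end{aligned}
\end{align}
Let $y_q:=\|\delta P\|_q/|\delta\xi|$. We have $y_q\geq1$ because $\E[\delta P]=\delta\xi$. By \eqref{e:apriori} we also have the crude bound $y_q\leq(Nq)^C\e^{-d/2}$. H\"older's inequality, Lemma~\ref{L:energy}, and Lemma~\ref{L:fluct} give
\begin{align*}
y_q\leq C\|\mathcal K\|_{2q}\Big(1+\frac{\Gamma_{2q}}{|\delta\xi|}\Big)^{1-\gamma}\leq(Nq)^C\,y_{4q}^{1-\gamma}.
\end{align*}
After $n$ iterations,
\begin{align*}
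\log y_q\leq C\sum_{k=0}^{n-1}(1-\gamma)^k\log(4^kNq)+(1-\gamma)^n\log y_{4^nq}.
\end{align*}
By the crude bound, the last term tends to zero as $n\to\infty$. Hence \eqref{e:hyp} implies
\begin{align}\label{e:grad}
\|\delta P\|_q\leq(Nq)^C|\delta\xi|.
\end{align}

\smallskip
{\bf Step 2: Verification of \eqref{e:hyp}.} By (R), $L=\sup_{B_1}|\nabla\omega|$ satisfies $\|L\|_q\leq q^C$. Let first $\zeta=0$, so that $P_\zeta=0$. Lemma~\ref{L:schauder} applies to $\cA(x,\cdot)=A(\omega(x),\cdot)$ with $\beta=1$ and $K=2+\Lambda L$, and gives \eqref{e:hyp}. Thus $\|P_\xi\|_q\leq(Nq)^C$. Using the H\"older estimate of Lemma~\ref{L:schauder} on finitely many translated balls, we deduce
\begin{align}\label{e:holder}
\big\|\|P_\xi\|_{C^\alpha(B_1)}\big\|_q\leq(Nq)^C\qquad\text{for all }|\xi|\leq N.
\end{align}
For general $\zeta$, we have $\nabla\cdot\big(a(\delta\xi+\nabla\delta\phi)\big)=\e^2\delta\phi$ with
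\begin{align*}
a:=\int_0^1\partial_\xi A\big(\omega,\tau(\xi+\nabla\phi_\xi)+(1-\tau)(\zeta+\nabla\phi_\zeta)\big)\,d\tau.
\end{align*}
By (A3) and (R), the linear case of Lemma~\ref{L:schauder} applies with $\beta=\alpha$ and
\begin{align*}
K=2+C\big(L+\|P_\xi\|_{C^\alpha(B_1)}+\|P_\zeta\|_{C^\alpha(B_1)}\big).
\end{align*}
In view of \eqref{e:holder}, this proves \eqref{e:hyp}, and hence \eqref{e:grad}, for all $|\xi|,|\zeta|\leq N$.

\smallskip
{\bf Step 3: The potentials.} Write $\delta\phi(0)$ and $\delta\sigma(0)$ by means of \eqref{e:pot}, and split the integrals at $|x|=1$. Estimate the inner part by Minkowski's inequality. Estimate the outer part by \eqref{e:Gamma}, first on $1<|x|<R$ and then for $R\to\infty$ by Fatou's lemma. With \eqref{e:green} we obtain
\begin{align*}
\|\delta\phi\|_q+\|\delta\sigma\|_q\leq C\|\delta P\|_q+C\mu\,\Gamma_q.
\end{align*}
Lemma~\ref{L:fluct} and \eqref{e:grad} bound the right-hand side by $(Nq)^C\mu|\delta\xi|$.
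\end{proof}

\appendix

\section{Small-scale regularity}

Lemma~\ref{L:schauder} follows by the usual freezing of coefficients from the next estimate.

\begin{lemma}[Autonomous systems]\label{L:auto}
Let $\cA$ be as in Lemma~\ref{L:schauder} and independent of $x$. There are $\alpha_0,C>0$, depending only on $d,m,\lambda,\Lambda$, such that every solution $v\in H^1(B_1)$ of $\nabla\cdot\cA(\nabla v)=0$ satisfies $\|\nabla v\|_{C^{\alpha_0}(B_{1/2})}\leq C\|\nabla v\|_{L^2(B_1)}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:schauder}]
The substitution $\phi\to\ell^{-1}\phi(x_0+\ell\,\cdot)$, $\e\to\ell\e$ preserves the form of the equation and the values of $P$. Taking $\ell=K^{-1/\beta}$ reduces the claim to the case of H\"older constant $1$, with $C$ in place of $K^C$.

Fix $x\in B_{1/2}$, center all balls at $x$, and set $E(R):=|\xi|+(\fint_{B_R}|P|^2)^{1/2}$. For $R\leq2^{-d/\beta}$, let $v$ solve $\nabla_y\cdot\cA(x,\nabla v(y))=0$ in $B_R$ with the boundary values of $u(y):=\xi y+\phi(y)$. Put $V:=(\e\fint_{B_R}\phi,\nabla v)$. Testing both equations with $u-v$ and using Poincar\'e's inequality, we get
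\begin{align*}
\Big(\fint_{B_R}|P-V|^2\Big)^{1/2}\leq CR^\beta E(R).
\end{align*}
Let $r:=R^{1+\beta/d}\leq R/2$. Then $(\fint_{B_r}|P-V|^2)^{1/2}\leq CR^{\beta/2}E(R)$. By Lemma~\ref{L:auto}, on $B_r$ the field $V$ is bounded by $CE(R)$ and oscillates by at most $C(r/R)^{\alpha_0}E(R)$. Hence
\begin{align*}
E(r)\leq CE(R),\qquad\Big(\fint_{B_r}\Big|P-\fint_{B_r}P\Big|^2\Big)^{1/2}\leq Cr^cE(R).
\end{align*}
A small radius $R$ is reached from a radius of order one in $O(\log|\log R|)$ such steps. The first inequality therefore gives $E(R)\leq C|\log R|^CE(1/2)$. The second inequality and Campanato's characterization of H\"older spaces \cite{GM} then prove the claim.
\end{proof}

Lemma~\ref{L:auto} is classical except in the Uhlenbeck case. There, Uhlenbeck's theorem \cite{Uh} involves a scale-invariant H\"older condition on $\partial_\xi\cA$, which (R) does not supply. An estimate free of such a condition was recently obtained by Ok \cite{Ok}, who also reduces the problem to a scalar equation. We include a proof for the uniformly elliptic case so that the paper is self-contained. It is needed only when $m\geq2$ and $d\geq3$.

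\begin{proof}[Proof of Lemma~\ref{L:auto}]
By difference quotients $V:=\nabla v\in H^1_{\rm loc}$, and each column $V_k=\partial_kv$ solves the uniformly elliptic linear system $\nabla\cdot J_k=0$, where $J_k:=\partial_\xi\cA(V)\nabla V_k$. The claim follows from the De~Giorgi--Nash theorem if $m=1$, from Morrey's theorem if $d=2$, and from constant-coefficient theory if $\cA$ is linear \cite{GM,GT}. If $d=1$, then $V$ is constant.

Now let $d\geq3$ and $\cA(V)=\mathfrak a(t)V$ with $t:=|V|$. Set $n:=V/t$ and $\kappa:=t\mathfrak a'(t)$. Then $\mathfrak a$ and $\mathfrak a+\kappa$ lie in $[\lambda,\Lambda]$. On $\{V=0\}$, where $\nabla V=0$ almost everywhere, we put $n=0$, $\kappa=0$, $\mathfrak a=\lambda$. We have $J_k=\mathfrak a\nabla V_k+\kappa\,\partial_kt\,n$, so that
\begin{align*}
\sum_kJ_k^Tn_k=b\nabla t,\qquad f:=\sum_kJ_k\cdot\nabla V_k\geq\lambda|\nabla V|^2,\qquad\mathfrak a\Delta v=-\kappa\,n\nabla t.
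\end{align*}
Here $b:=\mathfrak a\operatorname{Id}+\kappa\,n^Tn$ is a symmetric $d\times d$ matrix with eigenvalues in $[\lambda,\Lambda]$, and the last identity is the equation for $v$. For balls centered at a point of $B_{1/2}$, set
\begin{align*}
S(r):=\sup_{B_r}t,\qquad I(r):=r^{1-d/2}\|\nabla V\|_{L^2(B_r)},\qquad\bar V(r):=\fint_{B_r}V.
\end{align*}

\smallskip
{\bf Step 1: Uhlenbeck's subsolution.} Testing with $\varphi V_k$ and summing over $k$ gives $\int t\,b\nabla t\cdot\nabla\varphi+f\varphi=0$. For a cutoff $\chi$ and $\ell>0$, the choice $\varphi=\chi^2(1-\ell/t)_+$ is admissible, since $V\mapsto(1-\ell/|V|)_+V$ is Lipschitz. It yields $\int\chi^2|\nabla(t-\ell)_+|^2\leq C\int|\nabla\chi|^2(t-\ell)_+^2$. De~Giorgi's iteration then gives the first of the estimates
\begin{align}\label{e:S}
S(r/2)^2\leq C\fint_{B_r}t^2,\qquad I(r)^2\leq C\big(S(2r)^2-S(r)^2\big).
\end{align}
For the second, note that $w:=S(2r)^2-t^2$ is nonnegative in $B_{2r}$ and solves $-\nabla\cdot b\nabla w=2f$. The Dirichlet Green function of $B_{2r}$ is at least $cr^{2-d}$ on $B_r\times B_r$ \cite{LSW}. Thus $\inf_{B_r}w\geq cr^{2-d}\int_{B_r}f$.

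\smallskip
{\bf Step 2: Decay near a nonzero slope.} We claim that there are $\theta\in(0,\frac14]$ and $\tau>0$ such that the condition
\begin{align}\label{e:small}
I(r)\leq\tau|\bar V(r)|
\end{align}
implies $I(\theta r)\leq\frac12I(r)$ and $|\bar V(\theta r)|\geq\frac12|\bar V(r)|$. In particular, \eqref{e:small} then holds at the radius $\theta r$.

The case $\bar V(r)=0$ is trivial. Otherwise we rescale $x$ and $v$, which preserves $\lambda$ and $\Lambda$, so that $r=1$ and $\bar V:=\bar V(1)$ has norm $1$. The field $\sum_kJ_k^T\bar V_k$ is divergence free, and so
\begin{align*}
\nabla\cdot(b\nabla t+\Psi)=0,\qquad\Psi:=\sum_kJ_k^T(\bar V_k-n_k).
\end{align*}
We have $|\Psi|\leq C\min\{1,|V-\bar V|\}|\nabla V|$. Meyers' estimate \cite{Me,GM} gives $\|\nabla V\|_{L^{2+c}(B_{1/2})}\leq CI(1)$, and Poincar\'e's inequality gives $\|V-\bar V\|_{L^2(B_1)}\leq C\tau$. By H\"older's inequality, $\|\Psi\|_{L^2(B_{1/2})}\leq C\tau^cI(1)$. Compare $t$ with its $b$-harmonic replacement in $B_{1/2}$, and apply the De~Giorgi--Nash and Caccioppoli estimates to the latter. For $r\leq\frac12$ this gives
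\begin{align*}
r^{1-d/2}\|\Delta v\|_{L^2(B_r)}\leq Cr^{1-d/2}\|\nabla t\|_{L^2(B_r)}\leq C\big(r^c+r^{1-d/2}\tau^c\big)I(1).
\end{align*}
Splitting $v$ in $B_r$ into the Newtonian potential of $1_{B_r}\Delta v$ and a harmonic function, we also have
\begin{align*}
I(r/2)\leq\tfrac12I(r)+Cr^{1-d/2}\|\Delta v\|_{L^2(B_r)}.
\end{align*}
Iteration yields $I(2^{-k})\leq C(2^{-ck}+2^{dk}\tau^c)I(1)$. Moreover $|\bar V(2^{-k})-\bar V|\leq C2^{dk}\tau$. The claim follows by choosing first $\theta=2^{-k}$ and then $\tau$ small.

\smallskip
{\bf Step 3: Conclusion.} If \eqref{e:small} fails, then \eqref{e:S} and Poincar\'e's inequality give
\begin{align*}
S(r/2)^2\leq CI(r)^2\leq C\big(S(2r)^2-S(r/2)^2\big),
\end{align*}
and hence $S(2\theta r)\leq(1-c)S(2r)$. Consider the radii $r_j=\theta^j/8$. Up to and including the first $j$ for which \eqref{e:small} holds, we have $I(r_j)\leq CS(2r_j)\leq C(1-c)^j\|V\|_{L^2(B_1(0))}$. From then on $I(r_j)$ is at least halved at each step. Thus $I(r)\leq Cr^{\alpha_0}\|V\|_{L^2(B_1(0))}$ for $r\leq\frac18$, and Morrey's Dirichlet growth theorem \cite{GM} concludes the proof.
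\end{proof}

\section{The weighted Meyers estimate}

We use three classical facts about the Muckenhoupt classes $A_1\subset A_2$.
\begin{itemize}
\item[(i)] If $0<Mf<\infty$ almost everywhere, then $(Mf)^{1/2}\in A_1$, with a constant depending only on $d$ \cite{CR}.
\item[(ii)] Let $w\in A_2$. A Fourier multiplier whose symbol satisfies $|\nabla^j\mathfrak m(k)|\leq B|k|^{-j}$ for $0\leq j\leq d+2$ is bounded on $L^2(w)$, with a bound depending only on $d$, $B$, and the $A_2$ constant of $w$ \cite{KW}.
\item[(iii)] A linear operator of norm at most $1$ on $L^2$ and at most $C_0$ on $L^2(w)$ has norm at most $C_0^\tau$ on $L^2(w^\tau)$, for $0\leq\tau\leq1$ \cite{SW}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{L:weight}]
We may assume that $Y$ does not vanish almost everywhere. The operator $\Pi:=D(D^*D)^{-1}D^*$ is an orthogonal projection in $L^2$. Its symbol is a smooth $0$-homogeneous function of $(\e,k)$, so it satisfies the hypothesis of (ii) uniformly in $\e$. By (i) and (ii), $\Pi$ has norm at most $C_0=C_0(d,m)$ on $L^2(w)$ for $w:=(M(Y^s))^{1/2}$. Since $w^{4/s}=(\M Y)^2$, by (iii) it has norm at most $C_0^{4/s}$ on $L^2((\M Y)^2)$.

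Let $\theta:=\lambda/\Lambda^2$, so that $|1-\theta a|\leq\kappa:=(1-\lambda^2/\Lambda^2)^{1/2}<1$ pointwise. The equation gives $Dh=\Pi((1-\theta a)Dh-\theta g)$, and hence
\begin{align*}
Dh=-\theta\sum_{j\geq0}\big(\Pi(1-\theta a)\big)^j\,\Pi g\qquad\text{in }L^2.
\end{align*}
Fix $s\geq4$ with $\kappa C_0^{4/s}<1$. Estimating the series term by term in the weighted space gives $\int(\M Y)^2|Dh|^2\leq C\int(\M Y)^2|g|^2$. The lemma follows, since $Y\leq\M Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFK} S.~Armstrong, S.~Ferguson, and T.~Kuusi. Homogenization, linearization, and large-scale regularity for nonlinear elliptic equations. \emph{Comm. Pure Appl. Math.}, 74, 2021.

\bibitem{AM} S.~Armstrong and J.-C.~Mourrat. Lipschitz regularity for elliptic equations with random coefficients. \emph{Arch. Ration. Mech. Anal.}, 219, 2016.

\bibitem{AS} S.~Armstrong and C.~Smart. Quantitative stochastic homogenization of convex integral functionals. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 49, 2016.

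\bibitem{BO} P.~Bella and F.~Otto. Corrector estimates for elliptic systems with random periodic coefficients. \emph{Multiscale Model. Simul.}, 14, 2016. arXiv:1409.5271.

\bibitem{CG} N.~Clozeau and A.~Gloria. Quantitative nonlinear homogenization: control of oscillations. \emph{Arch. Ration. Mech. Anal.}, 247, 2023. arXiv:2104.04263.

\bibitem{CR} R.~Coifman and R.~Rochberg. Another characterization of BMO. \emph{Proc. Amer. Math. Soc.}, 79, 1980.

\bibitem{CF} A.~C\'ordoba and C.~Fefferman. A weighted norm inequality for singular integrals. \emph{Studia Math.}, 57, 1976.

\bibitem{DM} G.~Dal~Maso and L.~Modica. Nonlinear stochastic homogenization and ergodic theory. \emph{J. Reine Angew. Math.}, 368, 1986.

\bibitem{DG} M.~Duerinckx and A.~Gloria. Multiscale functional inequalities in probability: concentration properties. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 17, 2020.

\bibitem{FN} J.~Fischer and S.~Neukamm. Optimal homogenization rates in stochastic homogenization of nonlinear uniformly elliptic equations and systems. \emph{Arch. Ration. Mech. Anal.}, 242:343--452, 2021. arXiv:1908.02273.

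\bibitem{GM} M.~Giaquinta and L.~Martinazzi. \emph{An introduction to the regularity theory for elliptic systems, harmonic maps and minimal graphs}. Edizioni della Normale, second edition, 2012.

\bibitem{GT} D.~Gilbarg and N.~Trudinger. \emph{Elliptic partial differential equations of second order}. Springer, 2001.

\bibitem{GNO} A.~Gloria, S.~Neukamm, and F.~Otto. A regularity theory for random elliptic operators. \emph{Milan J. Math.}, 88, 2020.

\bibitem{GO} A.~Gloria and F.~Otto. An optimal variance estimate in stochastic homogenization of discrete elliptic equations. \emph{Ann. Probab.}, 39, 2011.

\bibitem{He} S.~Hensel. Corrector estimates for higher-order linearizations in stochastic homogenization of nonlinear uniformly elliptic equations. arXiv:2012.04972, 2020.

\bibitem{JO} M.~Josien and F.~Otto. The annealed Calder\'on--Zygmund estimate as convenient tool in quantitative stochastic homogenization. \emph{J. Funct. Anal.}, 283, 2022. arXiv:2005.08811.

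\bibitem{KW} D.~Kurtz and R.~Wheeden. Results on weighted norm inequalities for multipliers. \emph{Trans. Amer. Math. Soc.}, 255, 1979.

\bibitem{LSW} W.~Littman, G.~Stampacchia, and H.~Weinberger. Regular points for elliptic equations with discontinuous coefficients. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 17, 1963.

\bibitem{Me} N.~Meyers. An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 17, 1963.

\bibitem{NS} A.~Naddaf and T.~Spencer. Estimates on the variance of some homogenization problems. Unpublished preprint, 1998.

\bibitem{Ok} J.~Ok. Regularity of elliptic systems with Uhlenbeck structure. arXiv:2611.08635, 2026.

\bibitem{Pa} A.~Pankov. \emph{$G$-convergence and homogenization of nonlinear partial differential operators}. Kluwer, 1997.

\bibitem{SW} E.~Stein and G.~Weiss. Interpolation of operators with change of measures. \emph{Trans. Amer. Math. Soc.}, 87, 1958.

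\bibitem{Uh} K.~Uhlenbeck. Regularity for a class of non-linear elliptic systems. \emph{Acta Math.}, 138, 1977.

\bibitem{Yu} V.~Yurinski\u{\i}. Averaging of symmetric diffusion in a random medium. \emph{Sibirsk. Mat. Zh.}, 27, 1986.

\bibitem{ZP} V.~Zhikov and S.~Pastukhova. Operator estimates in homogenization theory. \emph{Russian Math. Surveys}, 71, 2016.

\end{thebibliography}

\end{document}
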